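\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\R{{\bf R}}
\def\M{{\bf M}}
\def\pa{\partial}
\def\nb{\nabla}
\def\Cut{{\rm Cut}}

\begin{document}

\title{The sharp Li-Yau gradient bound on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive solution of the heat equation on a complete Riemannian manifold $\M$. Q. S. Zhang proved that the Li-Yau bound holds with $\alpha=1$ when $\M$ is closed, and asked which noncompact manifolds have this property. We answer the question for all asymptotically conical manifolds, with no sign condition on the curvature. The bound holds if and only if $A=\sup\Delta d^2$ is finite, and then
$$
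\frac{|\nb u|^2}{u^2}-\frac{\pa_t u}{u}\le \frac{A}{4t}+C,\qquad t>0,
$$
with the optimal coefficient of $1/t$. The same estimate holds on closed manifolds. Among asymptotically Euclidean manifolds, only $\R^n$ satisfies the bound. For every manifold of bounded geometry we find the exact linear rate, in the distance to the pole, at which the bound can fail for the heat kernel. When $Ric\ge0$ outside a compact set, we give a criterion which decides all but one borderline case.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a complete connected Riemannian manifold of dimension $n\ge2$ with $Ric\ge -K$, $K\ge0$. Li and Yau \cite{LY} showed that each positive solution of $\pa_tu=\Delta u$ on $\M\times(0,\infty)$ satisfies
\be\label{ly}
\frac{|\nb u|^2}{u^2}-\alpha\frac{u_t}{u}\le\frac{n\alpha^2K}{2(\alpha-1)}+\frac{n\alpha^2}{2t},\qquad \alpha>1.
\ee
For $K=0$ this gives $-\Delta\ln u\le n/(2t)$. For $K>0$ the right hand side has been refined many times; see \cite{Ha,BQ,LX,BBG}. Recently Baudoin and Yang \cite{BY} characterized the spaces on which an inequality of this type holds for some $\alpha$. The endpoint $\alpha=1$ is different in nature, because it controls second derivatives of $\ln u$. We say that $\M$ satisfies the \emph{sharp Li-Yau bound} if there is a constant $C$ such that, for all positive solutions,
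\be\label{sly}
-t\Delta\ln u=t\Big(\frac{|\nb u|^2}{u^2}-\frac{u_t}{u}\Big)\le C\qquad\text{on }\M\times(0,1].
\ee

Zhang \cite{Z1} proved \eqref{sly} on all closed manifolds; another proof is in \cite{SWZ}. He observed that it also holds on the product of a closed manifold with $\R$, while on hyperbolic space the left hand side grows linearly in the distance to the pole of the heat kernel. He asked for a sharp form of the right hand side. In \cite[Section 5]{Z2} he posed the problem of characterizing the noncompact manifolds which satisfy the sharp bound.

One necessary condition is classical. Letting $t\to0$ in \eqref{sly} for the heat kernel gives a Laplace comparison theorem, namely the finiteness of
\[
A=\sup\{\Delta_xd^2(x,y):\ x\notin\Cut(y)\}.
\]
This is the measure contraction property $MCP(0,A/2)$ of \cite{Oh}. Always $A\ge2n$, with equality exactly when $Ric\ge0$. Our main result reverses this implication.

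We call $\M$ \emph{asymptotically conical} if, outside a compact set, it is diffeomorphic to $(1,\infty)\times X$, where $X$ is closed but not necessarily connected, and for some $\delta\in(0,1)$
\[
|\nb^k(g-g_C)|=O(r^{-\delta-k}),\quad k\ge0,\qquad g_C=dr^2+r^2g_X .
\]
If $X$ is the unit sphere, $\M$ is \emph{asymptotically Euclidean}.

\begin{theorem}\label{th1}
Let $\M$ be closed or asymptotically conical.

(a) $\M$ satisfies the sharp Li-Yau bound if and only if $A<\infty$. In this case there is a constant $C=C(\M)$ such that every positive solution satisfies
\be\label{main}
\frac{|\nb u|^2}{u^2}-\frac{u_t}{u}\le\frac{A}{4t}+C,\qquad t>0.
\ee
The coefficient $A/4$ cannot be lowered.

(b) If $\M$ is asymptotically conical and $A<\infty$, then $X$ is connected, $Ric_X\ge n-2$, and either $diam_X<\pi$ or $\M$ is isometric to $\R^n$. In particular, $\R^n$ is the only asymptotically Euclidean manifold which satisfies \eqref{sly}.
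\end{theorem}

The second theorem needs no model at infinity. Let $G(x,t,y)$ be the heat kernel. For $\Sigma\subset\M$ put
\[
\mu(\Sigma)=\lim_{\ell\to\infty}\sup\{\Delta_xd(x,y):\ x\in\Sigma,\ x\notin\Cut(y),\ d(x,y)\ge\ell\}\in[-\infty,\infty).
\]
By bounded geometry we mean that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded.

\begin{theorem}\label{th2}
Let $\M$ be complete and noncompact with $Ric\ge-K$. Assume that $\Sigma$ is compact, or that $\Sigma=\M$ and $\M$ has bounded geometry.

(a) $\mu(\Sigma)$ is the infimum of the numbers $\mu$ for which there exist $C,t_0>0$ with
\be\label{rate}
-t\Delta_x\ln G(x,t,y)\le\frac{\mu}{2}\,d(x,y)+C,\qquad x\in\Sigma,\ y\in\M,\ 0<t\le t_0 .
\ee

(b) Suppose $\Sigma$ is compact and $Ric\ge0$ outside $\Sigma$. Then the sharp Li-Yau bound holds if $\mu(\Sigma)<0$ and fails if $\mu(\Sigma)>0$.
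\end{theorem}

\begin{remark}\rm
Theorem \ref{th1}(a) passes to finite products, since $A$ and $\Delta\ln G$ are additive. Our constants depend on derivatives of the curvature, unlike those of \cite{Z1}. We do not know whether $A<\infty$ implies \eqref{sly} on every manifold of bounded geometry. The case $\mu(\Sigma)=0$ of Theorem \ref{th2}(b) is settled here only when $\M$ is asymptotically conical.
\end{remark}

Here is the idea of the proof. The semigroup property writes $G$ as a Laplace integral over an intermediate point, as in the work of Molchanov \cite{Mo}, Malliavin and Stroock \cite{MS}, and Neel and Stroock \cite{NS}. Then $-\Delta\ln G$ is a mean minus a variance. We need an error which stays bounded up to the cut locus and as the pole goes to infinity. The key observation is a dichotomy. Either the variance is large, and $-\Delta\ln G$ is negative, or the phase is forced to have a unique and uniformly nondegenerate minimum. On an asymptotically conical manifold we choose the intermediate point at the scale of $x$, and control the long remaining piece of the geodesic by a parametrix. The passage from $G$ to all positive solutions is due to Yu and Zhao \cite{YZ}.

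Negative curvature is compatible with \eqref{sly}. Suppose $Ric\ge-1$ on $\Sigma=\overline{B(o,\e)}$, $Ric\ge c>0$ on $B(o,1)\setminus\Sigma$, and $Ric\ge0$ elsewhere. Along a minimal geodesic $\gamma$ of length $d$ from $x$, the second variation formula gives
\[
\Delta_xd\le\frac{n-1}{d}-\int_0^d(1-s/d)^2Ric(\gamma',\gamma')\,ds .
\]
Hence $\mu(\Sigma)\le2\e-c(1-3\e)$, which is negative for small $\e$. Rotationally symmetric surfaces of this kind which are flat outside a compact set give asymptotically conical examples.

\section{Proof of the theorems}

Write $Y(x,t,y)=-\Delta_x\ln G(x,t,y)$. The constants $c,C$ may depend on $\M$ and on parameters already fixed, but not on points or times. We use four standard facts.

First, for $t\le1$, $0<\e\le1/2$ and $d=d(x,y)$,
\be\label{gauss}
c\,t^{-n/2}e^{-d^2/4t-Cd}\le G(x,t,y)\le\frac{C\,e^{-(1-\e)d^2/4t}}{|B(x,\sqrt{\e t})|^{1/2}\,|B(y,\sqrt{\e t})|^{1/2}} .
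\ee
The lower bound is the comparison with hyperbolic space \cite{CY}. The upper bound follows from the integrated estimate of Davies \cite{Da} and the Harnack inequality of \cite{LY} on balls of radius $\sqrt{\e t}$.

Second, if $\rho\ge1$ and $Ric\ge-C\rho^{-2}$ on $B(x,c\rho)$, then
\be\label{crude}
Y(x,t,y)\le\frac Ct\Big(1+\frac{d(x,y)}{\rho}\Big),\qquad t\le1 .
\ee
Indeed, the local estimate \cite[Theorem 1.2]{LY}, optimized over $\alpha\in(1,2]$, gives $Y\le C(\rho^{-1}|\nb\ln G|+t^{-1})$. Hamilton's estimate \cite{Ha,Ko} and the Gaussian bounds of \cite{LY} give $|\nb\ln G|\le C(d/t+t^{-1/2})$.

Third, on compact sets of pairs $x\notin\Cut(z)$ and for small $t$,
\be\label{mp}
G(x,t,z)=(4\pi t)^{-n/2}e^{-d^2(x,z)/4t+\beta(x,z,t)},
\ee
where $\beta$ and all its space derivatives are bounded \cite{Mo,MS}. The parametrix proof, which we carry out in a harder case in Step 6, uses only \eqref{gauss} and the metric near the minimal geodesic. So the bounds remain uniform along the pointed limits used below, in which the metrics converge smoothly near that geodesic. By \eqref{mp}, $4tY\to\Delta_xd^2$ as $t\to0$ off the cut locus. This proves the necessity of $A<\infty$ and the optimality of $A/4$ in Theorem \ref{th1}. It also shows that \eqref{rate} forces $\mu\ge\mu(\Sigma)$, and that \eqref{sly} fails if $\mu(\Sigma)>0$.

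Fourth, let $u=\int u_z\,dm(z)$ be a superposition of positive solutions. At a given point and time put $d\nu=u_z\,dm/u$. Differentiation gives
\be\label{var}
-\Delta\ln u=\int(-\Delta\ln u_z)\,d\nu-\int|\nb\ln u_z-\nb\ln u|^2\,d\nu .
\ee
A positive solution is the heat kernel integral of its values at any earlier time \cite{LY}. Hence an upper bound for $\sup_yY(x,t,y)$ is also a bound for $-\Delta\ln u$ at $x$, at time $t$ and at all later times \cite{YZ}. It therefore suffices to estimate $Y$ for $t\le t_0$, with $t_0$ as small as we wish.

\medskip\noindent{\bf Step 1. A dichotomy.}
Fix $x,y$, times $0<s<t$ and a length $\rho\ge1$. Put $h=s/\rho^2$ and
\[
d\nu(z)=\frac{G(x,s,z)\,G(z,t-s,y)}{G(x,t,y)}\,dz,\qquad
E(x',z)=h\Big[\frac{d^2(x',z)}{4s}+\frac{d^2(z,y)}{4(t-s)}\Big].
\]
Then $\phi(x'):=\min_zE(x',z)=h\,d^2(x',y)/4t$. For $c_0>0$ let
\[
Z=\{z:\ E(x,z)\le\phi(x)+c_0\}.
\]

\begin{lemma}\label{dich}
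Assume the following, with uniform constants.

(i) $Y(x,s,z)\le Cs^{-1}(1+d(x,z)/\rho)$ for all $z$.

(ii) $Z\subset B(x,C\rho)$ and $\int_{\M\setminus Z}(1+d(x,z)/\rho)\,d\nu\le Ch$.

(iii) For $x'$ within $c_0\rho$ of $x$ and $z$ within $c_0\rho$ of $Z$, we have $z\notin\Cut(x')$ and
\[
G(x',s,z)\,G(z,t-s,y)=const\cdot e^{-E(x',z)/h+\beta(x',z)} .
\]
Here $\beta$, $E-\phi(x)$, the chart $\eta=\rho^{-1}\exp_x^{-1}z$ and its inverse have bounded derivatives of each order $\ge0$ in the metric $\rho^{-2}g$, which has bounded geometry on these sets.

Then for each $\Lambda\ge0$ there are $h_0,C>0$ such that, for $h\le h_0$, either $Y(x,t,y)\le-\Lambda/s$, or $x\notin\Cut(y)$ and
\be\label{alt}
Y(x,t,y)\le\frac{\Delta_xd^2(x,y)}{4t}+\frac{C}{\rho^2}.
\ee
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$ and $s=h$. Suppose $Y(x,t,y)>-\Lambda/h$. By (i) and (ii), the variance term in \eqref{var} is at most $C/h$. On $Z$ we have $2h\nb_x\ln G(x,h,z)=\eta+O(h)$. So for some vector $\bar\eta$,
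\be\label{conc}
\int_Z|\eta-\bar\eta|^2\,d\nu\le Ch .
\ee
Thus half of the mass of $\nu$ lies in a subset of $Z$ of volume at most $Ch^{n/2}$, and the density of $\nu$ is at least $ch^{-n/2}$ somewhere in $Z$. Since $\beta$ is bounded, this holds also at every minimum point $z_*$ of $E(x,\cdot)$.

Let $Q\ge0$ be the Hessian of $E(x,\cdot)$ at $z_*$, and write $\eta=\eta(z_*)+\sqrt h\,v$. Taylor's formula gives
\[
d\nu\ge c\,e^{-Q(v,v)/2}\,dv,\qquad |v|\le h^{-1/6}.
\]
Since $\nu$ has mass one and $Q\le C$, it follows that $Q\ge c$ for small $h$. Moreover $\nu(|v|\le1)\ge c$, so \eqref{conc} gives $|\eta(z_*)-\bar\eta|\le C\sqrt h$. All minimum points therefore lie in one ball of radius $C\sqrt h$, on which $E(x,\cdot)$ is strictly convex. So $z_*$ is unique. By the implicit function theorem $\phi$ is smooth near $x$, which means $x\notin\Cut(y)$, and $|\Delta\phi(x)|\le C$.

Let $0\le\chi\le1$ be a cutoff function in $z$, equal to $1$ on a small ball of fixed radius around $z_*$ and supported in the double ball. Inserting $\chi$ and $1-\chi$ in the $z$ integral gives $G(\cdot,t,y)=u_1+u_2$. By the Morse lemma with parameters, for $x'$ near $x$,
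\[
u_1(x')=const\cdot e^{-\phi(x')/h}\int_{\R^n}e^{-|w|^2/2h}B(x',w)\,dw,
\]
where $B\ge0$ has bounded derivatives and $B(x,0)\ge c$. Hence $-\Delta\ln u_1(x)\le\Delta\phi(x)/h+C$. By \eqref{conc} and (ii),
\[
\int(1-\chi)(1+d(x,z))\,d\nu\le Ch .
\]
So $u_1/G=1-O(h)$ at $x$, and \eqref{var} with (i) gives
\[
Y(x,t,y)\le\frac{u_1}{G}\,(-\Delta\ln u_1)+\int(1-\chi)\,Y(x,h,z)\,d\nu\le\frac{\Delta\phi(x)}{h}+C .
\]
This is \eqref{alt}.
\end{proof}

\noindent{\bf Step 2. Bounded distances.}
Let $\Sigma$ be as in Theorem \ref{th2}, where $\M$ may now be closed. Given $D_0$ and $\Lambda$, we claim that for $x\in\Sigma$, $d(x,y)\le D_0$ and small $t$,
\be\label{loc}
Y(x,t,y)\le-\frac\Lambda t,\quad\text{or}\quad x\notin\Cut(y)\ \text{ and }\ Y(x,t,y)\le\frac{\Delta_xd^2(x,y)}{4t}+C .
\ee
Apply Lemma \ref{dich} with $\rho=1$ and $s=t/2$. Condition (i) is \eqref{crude}. A midpoint of a minimal geodesic lies in the cut locus of neither end. Since the pointed manifolds $(\M,x)$, $x\in\Sigma$, form a smoothly precompact family, (iii) follows from \eqref{mp} when $c_0$ is small. By volume comparison,
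\be\label{vol}
|B(w,a)|\ge c\,a^ne^{-Cd(x,w)},\qquad x\in\Sigma,\ a\le1 .
\ee
So \eqref{gauss}, with a fixed small $\e$, bounds the integral in (ii) by $t^{-C}e^{-c/t}$. This proves \eqref{loc}. Taking $\Sigma=\M$, we obtain Theorem \ref{th1} for closed manifolds.

\medskip\noindent{\bf Step 3. Proof of Theorem \ref{th2}.}
Let $\mu>\mu_1>\mu(\Sigma)$. Choose $\ell\ge2$ so large that $(|\mu_1|+1)/\ell<(\mu-\mu_1)/2$, and that $\Delta_xd(x,z)\le\mu_1$ off the cut locus for $x\in\Sigma$ and $d(x,z)\ge\ell-1$. If $D=d(x,y)\le2\ell$, then \eqref{rate} follows from \eqref{crude}.

Otherwise take $s=t\ell/D$ and write $a=d(x,z)$. For $|a-\ell|\le1$, the estimate \eqref{loc} with large $\Lambda$ gives
\[
Y(x,s,z)\le\frac{\ell\mu_1+|\mu_1|+1}{2s}+C\le\frac{\mu+\mu_1}{2}\cdot\frac{D}{2t}+C .
\]
For every $z$, the triangle inequality gives
\[
\frac{a^2}{s}+\frac{d^2(z,y)}{t-s}-\frac{D^2}{t}\ge\frac{(a-\ell)^2}{s}.
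\]
By \eqref{vol} and \eqref{gauss} with $\e=t/D^2$, the density of $\nu$ is at most
\[
C(D/t)^C\exp\Big(C(D+a)-\frac{(a-\ell)^2D}{8\ell t}\Big).
\]
For small $t_0$ it follows that $\int_{|a-\ell|>1}(1+a)\,d\nu\le e^{-cD/t}$. Now \eqref{var} and \eqref{crude} give \eqref{rate}. This proves (a).

Suppose $\mu(\Sigma)<0$ and $Ric\ge0$ outside the compact set $\Sigma$. By (a), every positive solution satisfies $-t\Delta\ln u\le C$ on $\Sigma\times(0,t_0]$. After a time shift we may assume that $u$ is smooth and positive up to $t=0$. For $\alpha>1$ put
\[
F=t\big(|\nb\ln u|^2-\alpha\,\pa_t\ln u\big)\le-\alpha t\Delta\ln u .
\]
Let $\psi$ be the cutoff function on $B(o,2R)$ used in the proof of \cite[Theorem 1.2]{LY}, and consider a positive maximum of $\psi F$ for $t\le t_0$. If it lies over $\Sigma$, its value is at most $\alpha C$. Otherwise $Ric\ge0$ at that point, and the computation of Li and Yau bounds the value by $n\alpha^2/2+o(1)$ as $R\to\infty$. Letting $R\to\infty$ and then $\alpha\to1$ proves (b). \qed

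\medskip\noindent{\bf Step 4. Geodesics in an asymptotically conical end.}
From now on $\M$ is asymptotically conical. Extend $r$ to a smooth function $r\ge1$ on $\M$. Write $\theta$ for the projection to $X$ and $d_C$ for the cone distance, and fix $o\in\M$. As $\lambda\to\infty$, $(\M,\lambda^{-2}g)$ converges to the cone, smoothly away from the vertex. Also $|B(w,a)|\asymp a^n$ for all $w$ and $a$, and \eqref{crude} holds with $\rho=r(x)$.

Let $\e$ be small. Call a unit speed geodesic $\gamma$ \emph{$\e$-outgoing} if $\rho=r(\gamma(0))\ge\e^{-1/\delta}$ and $\gamma'(0)$ makes an angle at most $\e$ with $\pa_r$. The field $V=r\pa_r$ satisfies $\nb V=Id+O(r^{-\delta})$. So $\langle V,\gamma'\rangle'=1+O(r^{-\delta})$, and the part of $V$ normal to $\gamma$ changes at the rate $O(r^{-\delta})$. Integrating, we obtain for $s'\ge s\ge0$, with $r=r(\gamma(s))$,
\be\label{out}
r\asymp\rho+s,\qquad\angle(\gamma'(s),\pa_r)+d_X\big(\theta(\gamma(s)),\theta(\gamma(s'))\big)\le C\e(\rho/r)^\delta .
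\ee
Minimal geodesics from the vertex of a cone are radial. By rescaling, a minimal geodesic starting at $w$ is therefore $\e$-outgoing from any of its points at which $r\ge C(\e)\,r(w)$.

We claim that, uniformly for $y$ in the end,
\be\label{horo}
d(w,y)-d(o,y)=d_C(w,y)-r(y)+o(r(w)),\qquad r(w)\to\infty .
\ee
For $r(y)\le Nr(w)$ with $N$ fixed, this follows from the convergence to the cone. Otherwise take points $y_1,y_2$ with $r=Nr(w)$ on minimal geodesics from $o$ and from $w$ to $y$, respectively. Then
\[
d(w,y_2)-d(o,y_2)\le d(w,y)-d(o,y)\le d(w,y_1)-d(o,y_1).
\]
By \eqref{out}, $d_X(\theta(y_i),\theta(y))$ is small when $N$ is large. On the cone, for $r(y')\ge Nr(w)$,
\[
d_C(w,y')-r(y')=-r(w)\cos\min\{d_X(\theta(w),\theta(y')),\pi\}+O(r(w)/N).
\]
Letting $r(w)\to\infty$ and then $N\to\infty$ proves \eqref{horo}.

\medskip\noindent{\bf Step 5. Proof of Theorem \ref{th1}(b).}
Assume $A<\infty$. Then $\Delta d\le A/(2d)$ in the sense of distributions. Fix $\theta_0\in X$ and put $\vartheta=d_X(\cdot,\theta_0)$. Let $y\to\infty$ in the direction $\theta_0$, much faster than the scale $\lambda$. By \eqref{horo}, the function $b=-r\cos\min\{\vartheta,\pi\}$ is superharmonic on the punctured cone. Since $\Delta r>0$, the set $\{\vartheta>\pi\}$ is empty. So $X$ is connected and $diam_X\le\pi$. Near $\theta_0$,
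\[
0\ge\Delta b=r^{-1}\sin\vartheta\,\big(\Delta_X\vartheta-(n-2)\cot\vartheta\big).
\]
Expanding at $\vartheta=0$ gives $Ric_X\ge n-2$. By Cheng's theorem \cite{Ch}, or trivially if $n=2$, either $diam_X<\pi$ or $X$ is the unit sphere.

Suppose $X$ is the unit sphere. Let $\Theta(x,y)$ be the Jacobian of $\exp_x$ at $y$, which is symmetric in $x$ and $y$. Fix $x$, and let $\gamma$ be a minimal geodesic of length $L$ from $x$. For $a=a(\e,x)$ large, $\gamma$ is $\e$-outgoing from $\gamma(a)$ on. Since $Rm(\cdot,\cdot,\cdot,\pa_r)=O(r^{-2-\delta})$, \eqref{out} gives
\[
\int_a^L(s-a)\,|Rm(\cdot,\gamma',\cdot,\gamma')|\,ds\le C\e .
\]
The Jacobi equation now yields $\Theta(\gamma(a),\gamma(L))\le1+C\e$. When the first point moves away from $\gamma(L)$ along $\gamma$, the derivative of $\ln\Theta$ is $\Delta d-(n-1)/d\le A/(2d)$. Hence
\[
\ln\Theta(x,\gamma(L))\le C\e+\frac{Aa}{2(L-a)} .
\]
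Thus $\Theta(x,\gamma(L))\le1+o(1)$ uniformly as $L\to\infty$. On the other hand, $|B(x,L)|$ is asymptotic to the Euclidean volume. In polar coordinates this forces almost every direction at $x$, and hence every direction, to generate a ray. Since $x$ is arbitrary, every geodesic is a line.

As in \cite{CG}, the two Busemann functions of a line are superharmonic, and their sum is nonnegative and vanishes on the line. So both are harmonic, with gradient of length one. For $n=2$ their Hessians then vanish, and $\M$ is the flat plane. For $n\ge3$, the harmonic functions of at most linear growth which vanish at $x$ form a space $\mathcal H$ of dimension $n$ \cite[Theorem 3.1]{Ba}. The gradients at $x$ of the Busemann functions fill the unit sphere. So $b\mapsto\nb b(x)$ is an isomorphism $\mathcal H\to T_x\M$, and $|\nb b|$ is constant for each $b\in\mathcal H$. A suitable basis of $\mathcal H$ is then a local isometry $\M\to\R^n$. It is an isometry by completeness.

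\medskip\noindent{\bf Step 6. The heat kernel with a distant pole.}
For $y$ with $L=r(y)$ put
\[
\Gamma(\kappa,R)=\{w:\ d_X(\theta(w),\theta(y))<\kappa,\ R<r(w)<2L\}.
\]

\begin{lemma}\label{far}
There are $\kappa_1,R_1>0$ such that, for $z\in\Gamma(\kappa_1,R_1)$ with $r(z)\le L/2$ and for $t\le1$, we have $z\notin\Cut(y)$ and
\[
G(z,t,y)=(4\pi t)^{-n/2}e^{-d^2(z,y)/4t+\beta(z)} .
\]
Moreover $|\nb^k\beta|\le C_kr^{-k}$ for $k\ge0$, and $|\nb^kd^2(\cdot,y)|\le C_kLr^{1-k}$ for $k\ge1$.
\end{lemma}

\begin{proof}
We first show that, for small $\kappa$ and large $R$, each $z\in\Gamma(\kappa,R)$ lies outside $\Cut(y)$. Let $w_z:[0,1]\to\M$ be the minimal geodesic from $z$ to $y$, and let $e=\exp_y^{-1}$. We show also that
\be\label{geo}
\begin{gathered}
r(w_z(\tau))\asymp r(z)+\tau L,\qquad |(de)^{-1}|\le C,\\
|\nb_z^kw_z(\tau)|+|\nb^ke|\le C_k\,r(z)^{1-k},\qquad k\ge1 .
\end{gathered}
\ee
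For $r(z)\ge L/2$ this follows from smooth convergence near a radial segment of the cone.

Let $\rho=r(z)\le L/2$ and fix a small $\e$. If $\kappa$ is small and $R$ is large, every minimal geodesic from $z$ to $y$ is $\e$-outgoing. Indeed, rescale by $\rho$ and let $\kappa\to0$, $R\to\infty$. By \eqref{horo}, the limit of $d(\cdot,y)-d(o,y)$ has gradient $-\pa_r$ at the limit of $z$.

Use coordinates $w=r\,\sigma(\theta)\in\R^n$, where $\sigma$ maps a neighborhood of $\theta(y)$ diffeomorphically into the unit sphere. On the cone $\nb V=Id$, so the Christoffel symbols of $g_C$ satisfy
\[
\Gamma^i_{jk}w^k=0,\qquad(\pa_l\Gamma^i_{jk})w^jw^k=0 .
\]
Write the geodesic equation of $g$ as $w''=F(w,w')$ and put $m=\rho+\tau L$. By \eqref{out}, we have $|w|\asymp m$ and $|w'|\asymp L$, and both vectors make an angle at most $C\e(\rho/m)^\delta$ with the coordinate vector of $y$. These conditions persist under convex combinations. Under them, the two identities above give
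\be\label{coef}
|\pa_wF|\le C\e L^2\rho^\delta m^{-2-\delta},\qquad|\pa_{w'}F|\le C\e L\rho^\delta m^{-1-\delta},
\ee
and in general $|\pa_w^i\pa_{w'}^jF|\le CL^{2-j}m^{-1-i}$.

Put $\|\zeta\|=\sup_\tau(|\zeta|+m|\zeta'|/L)$. The formula
\[
\zeta'(\tau)=\int_0^1\tau'\zeta''\,d\tau'-\int_\tau^1\zeta''\,d\tau',
\]
valid when $\zeta(0)=\zeta(1)=0$, shows that for such $\zeta$
\be\label{green}
|\zeta''|\le BL^2\rho^\delta m^{-2-\delta}\quad\Longrightarrow\quad\|\zeta\|\le CB .
\ee
By \eqref{coef} and \eqref{green}, the difference of two minimal geodesics from $z$ to $y$ satisfies $\|\zeta\|\le C\e\|\zeta\|$, so it vanishes. In the same way, a Jacobi field with end values $v$ and $0$ differs from $(1-\tau)v$ by at most $C\e|v|$ in this norm. Hence $z\notin\Cut(y)$. Since $e(z)=-w_z'(1)$, the map $de$ is close to the identity.

For $k\ge2$, the derivative $\pa_z^kw_z$ has zero end values and solves the linearized equation with a source. By induction, the source is a sum of terms bounded by
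\[
CL^2m^{-1-q}\rho^{q-k}\le C\rho^{1-k}L^2\rho^\delta m^{-2-\delta},\qquad 2\le q\le k .
\]
So $\|\pa_z^kw_z\|\le C_k\rho^{1-k}$ by \eqref{green}. This proves \eqref{geo}, and with it the bound on $d^2=|e|^2$. By \eqref{out}, the same argument applies at every point of $w_z$.

Next let $a_0=({\rm Jac}\,e)^{1/2}$, $b_0=1$, and define the Minakshisundaram-Pleijel coefficients
\[
b_{j+1}(z)=\int_0^1(1-\tau)^j\big[a_0^{-1}\Delta(a_0b_j)\big](w_z(\tau))\,d\tau .
\]
By \eqref{geo} and induction,
\[
|\nb^k\ln a_0|\le Cr^{-k},\qquad|\nb^kb_j|\le C(Lr)^{-j}r^{-k}.
\]
Let $\Gamma'=\Gamma(\kappa/2,2R)\cap\{r<3L/2\}$. Let $\chi$ be a cutoff function with bounded derivatives, equal to $1$ on $\Gamma'$ and supported in $\Gamma(\kappa,R)$. Put
\[
W(w,s)=\chi\,(4\pi s)^{-n/2}e^{-d^2(w,y)/4s}\,a_0\sum_{j=0}^Ns^jb_j .
\]
Then $W\to\delta_y$ as $s\to0$, and
\be\label{err}
|(\pa_s-\Delta)W|\le Cs^{-n/2}e^{-d^2(w,y)/4s}\big[(s/L)^N+(L/s)\,1_{w\notin\Gamma'}\big].
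\ee

Let $z\in\Gamma(\kappa/8,R_1)$ with $r(z)\le L/2$ and $R_1\ge4R$. If $w\notin\Gamma'$, then
\[
d_C(z,w)+d_C(w,y)-d_C(z,y)\ge c\,(r(z)+r(w)).
\]
To see this, normalize $r(z)+r(w)=1$ and use compactness, allowing $L=0$ and $L=\infty$. In no limit does $w$ lie on the minimal geodesic or ray from $z$ toward $y$. For large $R_1$, \eqref{horo} then gives
\be\label{exc}
d(z,w)+d(w,y)\ge d(z,y)+1,\qquad w\notin\Gamma' .
\ee
Also $d(w,y)\ge cL$ for such $w$.

Insert \eqref{err} and \eqref{gauss}, with $\e=t/L^2$, into Duhamel's formula. With $d_1=d(z,w)$ and $d_2=d(w,y)$, we have
\[
\frac{(1-\e)d_1^2}{t-s}+\frac{d_2^2}{s}\ge(1-2\e)\frac{(d_1+d_2)^2}{t}+\frac{\e d_1^2}{t-s}+\frac{2\e d_2^2}{s}.
\]
The last two terms make the integral converge, and absorb $L/s$ off $\Gamma'$, at the cost of a fixed power of $L/t$. Using \eqref{exc}, we obtain
\[
|G(z,t,y)-W(z,t)|\le C_N(L/t)^{C}\big[(t/L)^N+e^{-cL/t}\big]e^{-d^2(z,y)/4t},
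\]
where the exponent $C$ does not depend on $N$.

On parabolic cylinders of radius $ct/L$, the function $d^2/4t$ varies by a bounded amount. By interior estimates, each derivative of $G-W$ therefore costs one more factor $L/t$. Taking $N$ large for each $k$, and enlarging $R_1$ once so that $|G/W-1|\le1/2$, proves the lemma.
\end{proof}

\noindent{\bf Step 7. Proof of Theorem \ref{th1}(a).}
Assume $A<\infty$. If $A=2n$, then $Ric\ge0$ and \eqref{main} is the bound of Li and Yau. So assume $A>2n$. By Step 5, $diam_X<\pi$. Consequently no minimal geodesic of the cone contains the vertex in its interior. Put $\rho=r(x)$, $L=r(y)$ and $D=d(x,y)$. We prove $Y(x,t,y)\le A/4t+C$ for $t\le t_0$ in three cases.

\emph{Case 1: $L\ge N_1\rho$.} Here $N_1\gg\ell\gg1$ will be fixed. Apply Lemma \ref{dich} with $\Lambda=0$ and $s=t\ell\rho/D$. Then $h=t\ell/(\rho D)$ is small and $L/t\le C/h$. Condition (i) is \eqref{crude}.

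As $c_0\to0$, the points $z\in Z$ satisfy
\[
d(x,z)=(\ell+o(1))\rho,\qquad d(x,z)+d(z,y)-D=o(\rho).
\]
Since $|D-d(o,y)|\le C\rho$, \eqref{horo} shows that $(d_C(z,y)-L)/r(z)$ is close to $-1$ when $\ell$ is large. So we can fix $\ell$ and $N_1$ such that the $c_0\rho$-neighborhood of $Z$ lies in the region of Lemma \ref{far}. That lemma gives the bounds in (iii) for the factor $G(z,t-s,y)$, because
\[
\rho^k\,\frac ht\,|\nb^kd^2(\cdot,y)|\le C_k\,\frac{\ell L}{D}\le C_k',\qquad k\ge1 .
\]

For the factor $G(x',s,z)$, take any sequence of configurations with $c_0\to0$. A subsequence of $(\M,\rho^{-2}g,x)$ converges to a rescaled copy of $\M$, or to the cone with a base point other than the vertex. The points $z$ converge to an interior point of a minimal geodesic from the base point. This geodesic avoids the vertex, and the limit of $z$ is not a cut point. So \eqref{mp} holds uniformly for small $c_0$, which completes (iii).

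Integration over a ball of radius $\sqrt s$ around a minimum point of $E(x,\cdot)$ now gives $G(x,t,y)\ge ct^{-n/2}e^{-D^2/4t}$. By \eqref{gauss} with $\e=t/L^2$, the integral in (ii) is at most
\[
C(L/t)^Ce^{-c_0/2h}\le Ch .
\]
Lemma \ref{dich} therefore yields $Y\le A/4t+C$.

\emph{Case 2: $N^{-1}\le L/\rho\le N$, for any fixed $N$.} Take $s=t/2$. The limits of $(\M,\rho^{-2}g,x,y)$ are rescaled copies of $\M$, or the cone with two points other than the vertex. Their minimal geodesics avoid the vertex. Thus (iii) follows from \eqref{mp} for both factors, and (ii) follows as in Case 1, with a fixed small $\e$. Lemma \ref{dich} shows that for small $t$, either $Y\le0$ or \eqref{alt} holds.

\emph{Case 3: $L\le\rho/N_2$.} Fix $\sigma\in(0,1/2)$ with $(2n+\sigma)/(1-\sigma)\le A$, and take $s=(1-\sigma)t$. Let $z_0$ be the point with $\theta(z_0)=\theta(x)$ and $r(z_0)=\sigma\rho$. Along a radial segment of the cone, $\Delta_xd^2=2n$. So there is $c_1>0$ such that, for large $N_2$, we have $\Delta_xd^2(x,z)\le2n+\sigma$ for all $z\in B(z_0,c_1\rho)$. For these $z$, Case 2 gives
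\[
Y(x,s,z)\le\frac{2n+\sigma}{4(1-\sigma)t}+C\le\frac{A}{4t}+C .
\]
After rescaling by $\rho$, the point $y$ tends to the vertex as $N_2\to\infty$. In the limit, $z_0$ is the unique minimum point of $E(x,\cdot)$. So for large $N_2$ and small $t$, \eqref{gauss} gives
\[
\int_{\M\setminus B(z_0,c_1\rho)}\big(1+d(x,z)/\rho\big)\,d\nu\le e^{-c\rho^2/t}.
\]
Now \eqref{var} and \eqref{crude} give $Y\le A/4t+C$.

With $N=\max\{N_1,N_2\}$ in Case 2, the three cases cover all pairs $x,y$. By the discussion after \eqref{var}, the bound extends to all positive solutions and all $t>0$. This finishes the proof of Theorem \ref{th1}. \qed

\begin{remark}\rm
The rigidity in Theorem \ref{th1}(b) has a periodic counterpart: \emph{a ${\bf Z}^n$-periodic metric on $\R^n$ satisfies \eqref{sly} only if it is flat.} By Burago's theorem \cite{Bu}, $d(x,y)=\|x-y\|+O(1)$ for some norm. For a linear function $\lambda$ of dual norm one, put
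\[
b_T(x)=\inf\{d(x,y)-\lambda(y):\ \lambda(y)\ge T\}.
\]
As $T\to\infty$, these functions increase to a finite limit $b$, with $b+\lambda$ periodic and $|\nb b|=1$ almost everywhere. If $A<\infty$, then $b$ is superharmonic. Since $\Delta b$ has integral zero over the torus, $b$ is harmonic. Thus all harmonic $1$-forms on the torus have constant length. They contain a closed orthonormal coframe, so the metric is flat.
\end{remark}

\end{document}
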